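\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\bh}{\mathbf h}\newcommand{\br}{\mathbf r}\newcommand{\bw}{\mathbf w}\newcommand{\bG}{\mathbf G}
\newcommand{\A}{\mathcal A}\newcommand{\eps}{\varepsilon}\newcommand{\wh}{\widehat}
\newcommand{\dd}{\xrightarrow{(d)}}\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\cov}{cov}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title{The domain of attraction of the Brownian snake}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study branching random walks indexed by a critical Galton--Watson tree with $n$ nodes, whose offspring distribution is attracted to a stable law of index $\alpha\in(1,2]$. The displacements of siblings have an arbitrary joint law, depending on their number. We prove that the rescaled snake has a non-zero uniform limit if and only if the walk along a lineage has a non-zero Gaussian limit and the largest displacement is negligible. For offspring distributions of finite variance, this removes the third moment assumption of Addario-Berry, Donderwinkel, Goldschmidt and Mitchell, and answers their question. The result holds in separable Banach spaces, and so extends Marckert's theorem on the lineage process to unbounded degrees. When the displacement laws vary with $n$, the two conditions no longer suffice. We give an explicit necessary and sufficient condition in that case too; the critical size of the displacements is $1/\log\log n$.
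\end{abstract}

\section{Introduction}

\subsection{A general model of discrete snake}

Trees are finite and planar, and written in Neveu's notation: the root is $\varnothing$, and the children of a node $u$ are $u1,\dots,uc_u$. We write $|u|$ for the depth of $u$, $u\wedge v$ for the deepest common ancestor of $u$ and $v$, $|T|$ for the number of nodes of $T$, and $\hgt(T)$ for its largest depth. A node counts among its own ancestors and descendants.

Let $V$ be a separable real Banach space; the main case is $V=\RR$. A \emph{labelled tree} is a tree $T$ with a map $\ell:T\to V$ such that $\ell(\varnothing)=0$. We let $T_u$ be the subtree of the descendants of $u$, labelled by $\ell-\ell(u)$.

Fix an offspring distribution $\mu$ and, for each $k\ge1$, a distribution $\nu_k$ on $V^k$. Under $\PP$, $T$ is a Galton--Watson tree with offspring distribution $\mu$. Given $T$, the vectors $(\ell(uj)-\ell(u))_{j\le c_u}$ are independent with laws $\nu_{c_u}$; their coordinates are the \emph{displacements}. Let $\xi$ be the number of children of the root, let $(Y_1,\dots,Y_\xi)$ be their displacements, and put $\psi(s)=\EE[(1-s)^\xi-1+s\xi]$. Our only standing assumption is
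\[
({\rm H})\qquad \EE\xi=1,\ \text{ and $\psi$ is regularly varying at $0$ with index $\alpha\in(1,2]$.}
\]
Equivalently, $\mu$ is critical and in the domain of attraction of an $\alpha$-stable law. For large $n$, define $B_n$ and $a_n$ by
\[
n\,\psi(1/B_n)=1,\qquad a_n=n/B_n .
\]
They are regularly varying, with indices $1/\alpha$ and $1-1/\alpha$. If $\mu$ has variance $\sigma^2\in(0,\infty)$, then (H) holds with $\alpha=2$ and $a_n\sim\sqrt{2n}/\sigma$. Set $\PP_n=\PP(\,\cdot\mid |T|=n)$. Here $n$ runs through the \emph{admissible} sizes, the large integers congruent to $1$ modulo $d=\gcd\{k:\mu_k>0\}$.

Our conditions involve two random variables. The first is $M=\max_{j\le\xi}\|Y_j\|$, with $M=0$ if $\xi=0$. The second is the step $X$ along a lineage, whose law is given by
\[
\EE f(X)=\EE\sum_{j\le\xi}f(Y_j).
\]
When $V=\RR$, $\EE X$ and $\EE X^2$ are the global mean and the global variance of Marckert \cite{Mar}. Let $(S_m)$ be a random walk with steps distributed as $X$. For a sequence $b_n>0$, consider the conditions
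\begin{align*}
({\rm C}_1)&\qquad S_{\fl{a_n}}/b_n\ \text{ converges in distribution to a Gaussian law $\gamma$ on $V$},\\
({\rm C}_2)&\qquad n\,\PP(M>\eps b_n)\to0\ \text{ for every }\eps>0 .
\end{align*}
Gaussian laws may be degenerate, and need not be centered.

\subsection*{Encoding processes}

Let $|T|=n$. List the nodes in lexicographical order as $u(0),\dots,u(n-1)$, and let $F_T(0),\dots,F_T(2n-2)$ be the contour walk around $T$. Put $u(n)=F_T(2n-1)=F_T(2n)=\varnothing$. Under $\PP_n$, define four processes on $[0,1]$ by
\[
\bh_n\big(\tfrac kn\big)=\frac{|u(k)|}{a_n},\quad
\wh\bh_n\big(\tfrac k{2n}\big)=\frac{|F_T(k)|}{a_n},\quad
\br_n\big(\tfrac kn\big)=\frac{\ell(u(k))}{b_n},\quad
\wh\br_n\big(\tfrac k{2n}\big)=\frac{\ell(F_T(k))}{b_n},
\]
and linear interpolation. The first two converge to the normalized excursion $\bh$ of the $\alpha$-stable height process \cite{Duq}. For $\alpha=2$, this is $\sqrt2$ times the Brownian excursion. Write $\check\bh(s,t)=\min_{[s\wedge t,s\vee t]}\bh$.

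If $\gamma$ has mean $m_\gamma$ and covariance $\Sigma_\gamma$, let $\br^\gamma$ be, given $\bh$, the Gaussian process with mean $\bh(s)m_\gamma$ and covariance $\check\bh(s,t)\Sigma_\gamma$. This is the head of the Brownian snake driven by $\bh$. Since $\bh$ is H\"older continuous \cite{DLG}, $\br^\gamma$ has a version that is continuous for the pseudo-distance $\bh(s)+\bh(t)-2\check\bh(s,t)$. Spaces of continuous functions on $[0,1]$ carry the uniform norm.

\begin{theo}\label{main}
Assume {\rm(H)}. For any laws $(\nu_k)$ and any sequence $b_n>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\wh\br_n$ converges in distribution in $C([0,1],V)$, and the limit is not a.s.\ the zero function.
\item[(ii)] $({\rm C}_1)$ holds with $\gamma\ne\delta_0$, and $({\rm C}_2)$ holds.
\item[(iii)] For some Gaussian law $\gamma\neq\delta_0$,
\begin{equation}\label{conv}
(\bh_n,\wh\bh_n,\br_n,\wh\br_n)\dd(\bh,\bh,\br^\gamma,\br^\gamma)\quad\text{in }C([0,1],\RR^2\times V^2).
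\end{equation}
\end{enumerate}
The law $\gamma$ is the same in (ii) and (iii). It is either centered or a Dirac mass.
\end{theo}

For the usual normalization, the theorem reads as follows.

\begin{cor}\label{usual}
Assume {\rm(H)}, $V=\RR$ and $b_n=\sqrt{a_n}$. Then $\wh\br_n$ has a non-zero limit if and only if
\[
\EE X=0,\qquad \beta^2:=\EE X^2\in(0,\infty),\qquad n\,\PP(M>\eps\sqrt{a_n})\to0\ \text{ for every }\eps>0 .
\]
In that case \eqref{conv} holds with $\gamma=\mathcal N(0,\beta^2)$. If $\mu$ has finite variance, the third condition is $\PP(M>y)=o(y^{-4})$.
\end{cor}

\subsubsection*{Related works}

The first limit theorems for discrete snakes are those of Chassaing \& Schaeffer \cite{CS} and Marckert \& Mokkadem \cite{MM}, on uniform planar trees. They were extended in several directions.

\noindent$\bullet$ For i.i.d.\ displacements, Janson \& Marckert \cite{JM} found the optimal tail condition when $\mu$ has an exponential moment. Marzouk \cite{Mz} did so under (H). Marckert \& Miermont \cite{MaMi} allow laws that depend on the degree and on the rank, each of them centered.

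\noindent$\bullet$ Marckert \cite{Mar} replaced this local centering by $\EE X=0$. He proved the convergence in Corollary~\ref{usual} when $\mu$ has bounded support and the displacements have a moment of order $p>4$.

\noindent$\bullet$ The closest work is by Addario-Berry, Donderwinkel, Goldschmidt \& Mitchell \cite{ADGM}. For $\mu$ of finite variance, $\EE X=0$ and $\EE X^2<\infty$, they prove convergence at finitely many uniform random times. They show that $\PP(M>y)=o(y^{-4})$ is necessary for uniform convergence, and that it is sufficient if $\EE\xi^3<\infty$. They leave open whether the third moment is needed. By Corollary~\ref{usual}, it is not.

\noindent$\bullet$ Duquesne \& Rebei \cite{DR} treat offspring distributions that vary with $n$, with general L\'evy trees as limits. Their displacements may be inhomogeneous, but are locally centered. In the stable case, their general theorem reaches the known optimal moment conditions up to a logarithmic factor.

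\medskip
The new ingredient here is the proof of tightness, which uses no moment of the increments. It rests on an inequality for the largest label of the \emph{unconditioned} tree (Lemma~\ref{HJ}), in the spirit of Hoffmann-J\o rgensen's inequality for sums \cite{HoJ}. For i.i.d.\ displacements, the tail of this largest label is known precisely, see Lalley \& Shao \cite{LS} and Aurillard \& Mourichoux \cite{AM}. The latter deduce it from the convergence of the snake; we argue in the opposite direction.

\subsection{On the lineage of nodes}

Let $I=\{(k,j):1\le j\le k\}$. For $(k,j)\in I$, let $A_{u,k,j}$ count the strict ancestors $v$ of $u$ such that $c_v=k$ and $u$ descends from $vj$. Following \cite{Mar}, define the \emph{lineage process} under $\PP_n$ by
\[
\bG^{(n)}(l/n)=a_n^{-1/2}\big(A_{u(l),k,j}-\mu_k|u(l)|\big)_{(k,j)\in I}
\]
and linear interpolation. Its convergence is proved in \cite{Mar} for bounded degrees, when only finitely many coordinates are non-zero.

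\begin{theo}\label{lineage}
Assume {\rm(H)} and let $1\le p<\infty$. Then $\bG^{(n)}$ converges in distribution in $C([0,1],\ell^p(I))$ if and only if $\sum_kk\mu_k^{p/2}<\infty$, which always holds for $p\ge2$. In that case $(\bG^{(n)},\bh_n)\dd(\bG,\bh)$, where, given $\bh$, the field $\bG$ is centered Gaussian with
\[
\cov\big(\bG_{k,j}(s),\bG_{k',j'}(t)\big)=\big(\mu_k\mathbf 1_{(k,j)=(k',j')}-\mu_k\mu_{k'}\big)\,\check\bh(s,t).
\]
\end{theo}

\subsection{On displacements that depend on the size}

Now let $V=\RR$, and let the laws $\nu_k$, hence $X$ and $M$, depend on $n$. The normalization can be absorbed in them, so we take $b_n=1$. By analogy with the Lindeberg--Feller theorem, one may expect $({\rm C}_1)$ and $({\rm C}_2)$ to remain sufficient. This is false, because rare small displacements can add up along exceptional branches. The exact obstruction is as follows. For $z\geq0$ and $x>0$, put
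\[
N(z)=\#\{j\le\xi:|Y_j|>z\},\qquad \phi_n(z,x)=n\,\EE\big[1\wedge (xN(z)/B_n)\big].
\]
Let $x_j=2^{2^j}$ and $J_n=\min\{j:x_j\ge B_n\}$, so that $J_n\sim\log_2\log n$. Define
\[
z_n(i,j)=\inf\{z\ge0:\phi_n(z,x_j)\le x_i\},\qquad
\Lambda_n=\max_{0\le j_0<\dots<j_k\le J_n}\ \sum_{l=1}^kz_n(j_{l-1},j_l).
\]

\begin{theo}\label{array}
Assume {\rm(H)}, and let the laws $\nu_k$ on $\RR^k$ depend arbitrarily on $n$. Then $\wh\br_n$ converges in distribution in $C([0,1],\RR)$ if and only if $({\rm C}_1)$ and $({\rm C}_2)$ hold and $\Lambda_n\to0$. In that case \eqref{conv} holds.
\end{theo}

\subsection{Comments, examples and applications}

1) \emph{The $\log\log n$ threshold.} We have $\phi_n(z,x)\le n\PP(M>z)$. So if $n\PP(M>\eta_n)\to0$, then $\Lambda_n\le J_n\eta_n$ for large $n$. Hence $({\rm C}_1)$ implies \eqref{conv} as soon as this holds with $\eta_n=o(1/\log\log n)$.

This rate is sharp. Let $\eta_n\to0$ with $a_n\eta_n^2\ge1$. Take i.i.d.\ displacements equal to $\pm\eta_n$ with probability $1/(2a_n\eta_n^2)$ each, and to $0$ otherwise. Then $({\rm C}_1)$ holds with $\gamma=\mathcal N(0,1)$, and $({\rm C}_2)$ is trivial. For $z<\eta_n$, $1\le j\le J_n$ and $n$ large,
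\[
\phi_n(z,x_j)\ge(1-\mu_0)\,\eta_n^{-2}\,(x_j\wedge B_n)>x_{j-1}.
\]
Thus $\Lambda_n=J_n\eta_n$, and this snake converges if and only if $\eta_n\log\log n\to0$.

\medskip
2) \emph{The global variance may be infinite.} Let $\mu_k\sim ck^{-3}(\log k)^{-2}$, so that $\sigma<\infty$. Displace each child of a node with $k$ children by $\pm\sqrt{k\log k}$, with independent fair signs. Then $\EE[X^2;|X|\le y]\sim c\log\log y$ and $\PP(M>y)=O(y^{-4})$. Theorem~\ref{main} gives the standard Brownian snake with $b_n^2=c\,a_n\log\log n$.

\medskip
3) \emph{Non-centered snakes.} If $\EE\|X\|<\infty$ and $\EE X\ne0$, take $b_n=a_n$. Then $\wh\br_n$ converges to $\bh\,\EE X$ if and only if $n\PP(M>\eps a_n)\to0$ for all $\eps>0$. The fluctuations around this limit are governed by Theorem~\ref{main} for the displacements $Y_j-\EE X$.

\medskip
4) Statement (iii) of Theorem~\ref{main} is also equivalent to $(\bh_n,\br_n)\dd(\bh,\br^\gamma)$; see Section~\ref{contour}.

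\medskip
5) Throughout, $\mu$ is fixed, so our results do not contain those of \cite{DR}. We do not study the discontinuous ``hairy'' limits of \cite{JM,Mz,ADGM}, which arise when $({\rm C}_2)$ fails.

\section{Proofs}

Except in Sections~\ref{pfmain} and~\ref{pflin}, the laws $\nu_k$ may depend on $n$, we take $b_n=1$, and $n$ may be restricted to any subsequence. We always assume (H). The letters $c,C$ denote positive constants that do not depend on $n$. Put
\[
q_n(r)=\PP\Big(\max_{u\in T}\|\ell(u)\|>r\Big),\qquad S^*_t=\max_{m\le t}\|S_m\| .
\]
Note that $q_n$ refers to the unconditioned tree. All three theorems follow from one criterion.

\begin{pro}\label{crit}
The sequence $\wh\br_n$ converges in distribution in $C([0,1],V)$ if and only if $({\rm C}_1)$, $({\rm C}_2)$ and
\[
({\rm C}_3)\qquad \limsup_nB_nq_n(r)<\infty\quad\text{for every }r>0
\]
hold. In that case \eqref{conv} holds.
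\end{pro}

After some preliminaries, we treat one lineage, then several, then tightness, and then necessity. The theorems are deduced by deciding when $({\rm C}_3)$ holds.

\subsection{Prerequisites on Galton--Watson trees}

The \emph{letter} of a node is the pair formed by its number of children and their displacements. The \emph{word} of a labelled tree lists its letters in lexicographical order. We also write $\PP$ for the law of an infinite sequence of i.i.d.\ letters $(\xi_i,Y^i)$, and put $W_m=\sum_{i\le m}(\xi_i-1)$. This sequence is the concatenation of the words of i.i.d.\ labelled trees, the $k$th of which ends when $W$ first hits $-k$. We use the following known facts.

\medskip\noindent
(F1) (Duquesne \cite{Duq}.) Let $\bw_n(s)=B_n^{-1}\sum_{k<\fl{ns}}(c_{u(k)}-1)$. Then $(\bw_n,\bh_n,\wh\bh_n)\dd(\bw,\bh,\bh)$, with the Skorokhod topology for $\bw_n$. The stable excursion $\bw$ vanishes at $0$ and $1$ and is positive in between, and $\bh$ is a measurable function of $\bw$. (This is written in \cite{Duq} for $d=1$; as usual, we also use its lattice version.) Moreover, $\max\bh$ has moments of all orders \cite{DW}. The mass of the tree coded by $\bh$ is diffuse and carried by the leaves \cite{DLG2}, so $\bh(U')>\check\bh(U,U')$ a.s.\ for independent uniform $U,U'$.

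\medskip\noindent
(F2) (Local limit theorem \cite{IL}.) Uniformly in $x\in-m+d\mathbb Z$, we have $B_m\PP(W_m=x)=d\,p_\alpha(x/B_m)+o(1)$. The stable density $p_\alpha$ is bounded, continuous and positive on $\RR$. A forest of $k$ independent trees has $m$ nodes with probability $\frac km\PP(W_m=-k)$ \cite{Pit}. In particular, $\PP(|T|>m)\ge c/B_m$.

\medskip\noindent
(F3) (Slack \cite{Sl}.) The function $v(t)=\PP(\hgt(T)>t)$ satisfies $\psi(v(t))/v(t)\sim1/((\alpha-1)t)$. So it is regularly varying, and $B_nv(La_n)\to((\alpha-1)L)^{-1/(\alpha-1)}$ for $L>0$. By Potter's bounds, with $\alpha'=\alpha/(\alpha-1)$,
\begin{equation}\label{potter}
B_n\PP(\hgt(T)>\delta a_n)\le C\delta^{-\alpha'}\qquad(0<\delta\le1).
\end{equation}

\noindent
(F4) (de Acosta \cite{dA}.) Under $({\rm C}_1)$, the interpolated process $t\mapsto S_{ta_n}$ converges in distribution, locally uniformly, to the Brownian motion $\omega$ in $V$ with $\omega(1)$ of law $\gamma$. By the L\'evy and Fernique inequalities, $\PP(\sup_{t\le\delta}\|\omega(t)\|\ge\eps)=o(\delta)$ as $\delta\to0$.

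\medskip\noindent
(F5) (Many-to-one formula.) For $f\ge0$, and $T'$ a copy of $T$ independent of $S$,
\[
\EE\sum_{|u|=m}f\big(\text{labels from $\varnothing$ to $u$},\,T_u\big)=\EE f\big((S_i)_{i\le m},T'\big).
\]
In particular, each generation has one node on average.

\medskip
Let $\QQ_n$ be the law of the first $n$ letters given $W_n=-1$. By the cycle lemma \cite{Pit}, the word of a $\PP_n$-tree, read cyclically from a uniform node, has law $\QQ_n$. The next comparison is standard.

\begin{lem}\label{bridge}
Let $\theta\in(0,1)$. The law of the first $m=\lceil\theta n\rceil$ letters under $\QQ_n$ has density $f_\theta(W_m/B_n)+o(1)$ with respect to $\PP$. The error is uniform, and $f_\theta$ is bounded, continuous and positive. Hence, for events $A_n$ that depend on these letters, $\QQ_n(A_n)\le C\PP(A_n)$, and $\QQ_n(A_n)\to0$ implies $\PP(A_n)\to0$.
\end{lem}

\begin{proof}
The density is $\PP(W_{n-m}=-1-x)/\PP(W_n=-1)$ at $x=W_m$. Apply (F2), and use the tightness of $W_m/B_n$ for the last claim.
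\end{proof}

\begin{lem}\label{jumps}
Condition $({\rm C}_2)$ holds if and only if the largest norm of a displacement tends to $0$ in $\PP_n$-probability. It implies that $a_n\PP(\|X\|>\eps)\to0$ for every $\eps>0$.
\end{lem}

\begin{proof}
The law $\QQ_n$ is exchangeable. So the first claim follows from Lemma~\ref{bridge}, applied to each half of the word. For the second, note that $s\xi\le1+[(1-s)^\xi-1+s\xi]$, and that the bracket is non-negative. With $s=\lambda/B_n$, this gives
\[
a_n\PP(\|X\|>\eps)\le a_n\EE[\xi;M>\eps]\le\lambda^{-1}\big(n\PP(M>\eps)+n\psi(\lambda/B_n)\big)\longrightarrow\lambda^{\alpha-1}.
\]
Now let $\lambda\to0$.
\end{proof}

Call a measurable set $\A$ of labelled trees \emph{hereditary} if $T_u\in\A$ for some $u$ implies $T\in\A$. Call $T\in\A$ \emph{minimal} if no child $j$ of the root has $T_j\in\A$.

\begin{lem}\label{fringe}
Let $\A$ be hereditary and $q=\PP(\A)$. Then $\PP(T\text{ is minimal})=\psi(q)$, and
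\[
\PP_n\big(\exists u:\ |T_u|\le n/2,\ T_u\in\A\big)\le Cn\psi(q).
\]
\end{lem}

\begin{proof}
The event that no $T_j$ lies in $\A$ has probability $\EE(1-q)^\xi$. It is the disjoint union of $\{T\notin\A\}$ and $\{T\text{ is minimal}\}$, which gives the identity. Every $T_u\in\A$ contains a minimal subtree $T_v$. For a uniform node $v$, the event that $T_v$ is minimal with at most $n/2$ nodes depends only on the $\lceil n/2\rceil$ letters read from $v$. By Lemma~\ref{bridge}, it has probability at most $C\psi(q)$.
\end{proof}

\subsection{Convergence along one lineage}

Under $\PP_n$, let $u=u(nU_n)$ be a uniform node. List the displacements on its ancestral line, starting at $u$ and going towards the root. Continue the list with independent copies of $X$. Let $\omega_n(t)$ be the sum of the first $ta_n$ terms, interpolated linearly.

\begin{pro}\label{one}
Under $({\rm C}_1)$ and $({\rm C}_2)$, we have $(\bh_n,U_n,\omega_n)\dd(\bh,U,\omega)$, where $U$ is uniform and the three limits are independent.
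\end{pro}

\begin{proof}
\emph{Ladder epochs.} We use the description of ancestors due to Le Gall \& Le Jan \cite{LL}. Read the word cyclically backwards, starting at the node before $u$. By exchangeability, the result has law $\QQ_n$; let $W$ be its walk. The strict ancestors of $u$ correspond to the weak ascending ladder epochs $\tau_1<\tau_2<\cdots$ of $W$, and these all lie in $[1,nU_n]$. The overshoot $W_{\tau_l}-W_{\tau_{l-1}}$, with $\tau_0=0$, counts the children of the $l$th ancestor that lie to the right of the lineage. So the $l$th displacement is
\[
X_l=Y^{\tau_l}_j,\qquad\text{where } j=\xi_{\tau_l}-(W_{\tau_l}-W_{\tau_{l-1}}).
\]

Define $\tau_l$ and $X_l$ in the same way under $\PP$. The blocks of letters between ladder epochs are then i.i.d. By time reversal, for $x\ge0$,
\[
\PP(\tau_1>i,\ W_i=-x)=\PP(W\text{ first hits $-x$ at time }i).
\]
These numbers sum to $1$ over $i$. Hence $\PP(\xi_{\tau_1}=k,\,W_{\tau_1}=k-j)=\mu_k$ for $1\le j\le k$, and $X_1$ has the law of $X$. The same identity gives $\sum_is^i\PP(\tau_1>i)=1/(1-\EE s^{|T|})$. Taking $s=e^{-1/m}$ and using (F2), we get
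\begin{equation}\label{ladder}
\EE[\tau_1\wedge m]\le CB_m .
\end{equation}

\emph{Independence under $\PP$.} We show that the finite-dimensional marginals of $W_{\fl{n\cdot}}/B_n$ and of $\sum_{l\le a_n\cdot}X_l$ are asymptotically independent. Take step functions $g:\RR_+\to\RR$ and $f:\RR_+\to V^*$ with compact support. Put
\[
\Phi_m=\prod_{i\le m}\frac{e^{{\rm i}g(i/n)(\xi_i-1)/B_n}}{\EE\, e^{{\rm i}g(i/n)(\xi-1)/B_n}},\qquad
\Psi_l=\prod_{i\le l}\frac{e^{{\rm i}f(i/a_n)(X_i)}}{\EE\, e^{{\rm i}f(i/a_n)(X)}} .
\]
We must prove that $\EE[\Phi_\infty\Psi_\infty]\to1$. Both walks have infinitely divisible limits, so the denominators are $1+O(1/n)$ and $1+O(1/a_n)$ respectively. Hence $\Phi$ and $\Psi$ are martingales, bounded uniformly in $n$. The increments of $\Phi$ have conditional variance at most $C/n$. Those of $\Psi$, written $\Delta_l$, satisfy
\[
\EE|\Delta_l|^2\le C/a_n,\qquad |\Delta_l|\le C(\|X_l\|\wedge1)+C/a_n .
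\]
Both $(\Phi_{\tau_l})$ and $(\Psi_l)$ are martingales in the filtration of the blocks. Therefore
\[
\EE[\Phi_\infty\Psi_\infty]-1=\sum_{l\le Ca_n}\EE\big[(\Phi_{\tau_l}-\Phi_{\tau_{l-1}})\Delta_l\big].
\]
Fix $\eps\in(0,1)$, and split the increment of $\Phi$ at the stopping time $\tau'_l=\tau_l\wedge(\tau_{l-1}+\lceil\eps n\rceil)$. By \eqref{ladder}, $\EE|\Phi_{\tau'_l}-\Phi_{\tau_{l-1}}|^2\le CB_{\lceil\eps n\rceil}/n$. By Cauchy--Schwarz, these parts contribute at most $C(B_{\lceil\eps n\rceil}/B_n)^{1/2}$ in total, and this tends to $C\eps^{1/(2\alpha)}$.

The other part, $\Phi_{\tau_l}-\Phi_{\tau_l'}$, is bounded. It vanishes unless $\tau_l-\tau_{l-1}>\eps n$, which has probability at most $C/(\eps a_n)$ by \eqref{ladder}. For any $\eta>0$, its total contribution is thus at most
\[
C(\eta+1/a_n)/\eps+Ca_n\PP(\|X\|>\eta).
\]
Use Lemma~\ref{jumps}, and let $n\to\infty$, then $\eta\to0$, then $\eps\to0$.

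\emph{Passage to $\QQ_n$.} Fix $\theta<1$. Build $\omega_n^\theta$ from the $X_l$ with $\tau_l\le\lceil\theta n\rceil$, followed by independent copies of $X$. Under $\PP$, the steps that follow the first ladder epoch beyond $\lceil\theta n\rceil$ can serve as these copies. Then $\omega_n^\theta$ is the walk with steps $X_l$, with one step deleted. The deletion is negligible by Lemma~\ref{jumps}. So by (F4), $\omega^\theta_n$ converges to $\omega$, and it is asymptotically independent of the marginals of $W_{\fl{n\cdot}}/B_n$ on $[0,\theta]$. By Lemma~\ref{bridge}, this remains true under $\QQ_n$. Since $\omega_n^\theta=\omega_n$ when $U_n\le\theta$, we may let $\theta\to1$.

Now take a subsequential limit $(\bw,\bh,U,\omega)$ of $(\bw_n,\bh_n,U_n,\omega_n)$. We have shown that $\omega$ is independent of the limit of the backward walk, which is
\[
t\longmapsto\bw(U)-\bw\big((U-t)\bmod1\big),\qquad t\in[0,1).
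\]
This process has its unique maximum at $t=U$. It therefore determines $U$, then $\bw$, and then $\bh$.
\end{proof}

\subsection{Convergence of the finite-dimensional distributions}

As in \cite{ADGM}, we sample at random times. Let $u_i=u(nU_n^i)$, $1\le i\le k$, be independent uniform nodes.

\begin{pro}\label{fdd}
Under $({\rm C}_1)$ and $({\rm C}_2)$, with $U^1,\dots,U^k$ uniform, independent of each other and of $(\bh,\br^\gamma)$,
\[
\big(\bh_n,(U_n^i,\ell(u_i))_{i\le k}\big)\dd\big(\bh,(U^i,\br^\gamma(U^i))_{i\le k}\big).
\]
\end{pro}

\begin{proof}
Let $v_1=\varnothing$. For $i\ge2$, let $v_i$ be the first ancestor of $u_i$ that is not an ancestor of any of $u_1,\dots,u_{i-1}$. By (F1), $v_i$ exists with probability tending to $1$, and $(|u_i|-|v_i|)/a_n$ has a positive limit in law. As $\bh_n$ is tight, it follows that $|T_{v_i}|\ge\eps n$ with probability close to $1$ when $\eps$ is small. Define $\omega_n^i$ like $\omega_n$, using the displacements from $u_i$ to $v_i$ and then fresh copies of $X$. We claim that
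\begin{equation}\label{many}
\big(\bh_n,(U_n^i)_{i\le k},(\omega_n^i)_{i\le k}\big)\dd\big(\bh,(U^i)_{i\le k},(\omega^i)_{i\le k}\big),
\end{equation}
where the $\omega^i$ are copies of $\omega$ and all the limits are independent.

The case $k=1$ is Proposition~\ref{one}. For $k\ge2$, let $\mathcal G$ be generated by the nodes $u_1,\dots,u_{k-1},v_k$, the size $n'=|T_{v_k}|$, the labelled tree without the strict descendants of $v_k$, and $\omega_n^1,\dots,\omega_n^{k-1}$. Given $\mathcal G$, the pair $(T_{v_k},u_k)$ is a labelled tree conditioned to have $n'$ nodes, with a uniform node.

Let $f$ and $g$ be bounded Lipschitz functions. Given $\mathcal G$, the variable $f=f(\bh_n,U_n^1,\dots,U_n^k)$ is a function of the rescaled height process of $T_{v_k}$ and of the relative position of $u_k$ in that subtree. This function is bounded and Lipschitz, with constants that do not depend on $n$ or $\mathcal G$. Along any sequence with $n'/n\to\lambda\in[\eps,1]$, Proposition~\ref{one} applies to trees of size $n'$. Indeed $({\rm C}_2)$ persists, and $({\rm C}_1)$ holds with the law of $\omega(\lambda^{1-1/\alpha})$. Weak convergence is uniform over bounded sets of Lipschitz functions. Hence, uniformly on $\{n'\ge\eps n\}$,
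\[
\EE[f\,g(\omega_n^k)\mid\mathcal G]=\EE[f\mid\mathcal G]\;\EE g(\omega)+o(1).
\]
Since $U_n^k$ is independent of the labelled tree and of the first $k-1$ samples, \eqref{many} follows by induction.

Put $y_{ij}=|u_i\wedge u_j|/a_n=\check\bh_n(U^i_n,U^j_n)+O(1/a_n)$, and $y_i=\max_{l<i}y_{li}$, with $y_1=0$. The tree spanned by the root and the $u_i$ is the union of $k$ branches with disjoint edges. The $i$th branch runs from depth $y_ia_n$ to $u_i$. Summing over the branches,
\[
\ell(u_j)=\sum_{i\le j}\Big[\omega_n^i(y_{ii}-y_i)-\omega_n^i\big(y_{ii}-(y_i\vee y_{ij})\big)\Big]+o(1)
\]
in probability. The error comes from the edges between the $v_i$ and their parents, and is controlled by Lemma~\ref{jumps}. The sum is a continuous function of the variables in \eqref{many}. In the limit, it places independent Brownian motions on the branches of the subtree spanned by $U^1,\dots,U^k$ in the tree coded by $\bh$. This is the conditional law of $(\br^\gamma(U^j))_{j\le k}$.
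\end{proof}

\subsection{Tightness}

The following inequality holds for every critical $\mu$ and all displacement laws.

\begin{lem}\label{HJ}
For all $r,s,t\ge0$,
\[
\PP\big(\exists v:\ |v|\le t,\ \|\ell(v)\|>r+2s\big)\le t\,\PP(M>s)+\PP(S_t^*>s)\,q_n(r).
\]
\end{lem}

\begin{proof}
On average, there are at most $t$ nodes of depth at most $t-1$. So, except with probability $t\,\PP(M>s)$, all displacements up to depth $t$ have norm at most $s$. Suppose that this holds and that $v$ exists. Let $w$ be the first ancestor of $v$ with $\|\ell(w)\|>s$. Then $\|\ell(w)\|\le2s$, so $T_w$ carries a label of norm greater than $r$. By (F5), the expected number of nodes $w$ of depth at most $t$ at which a lineage first leaves the ball of radius $s$, and whose subtree has this property, is $\PP(S^*_t>s)\,q_n(r)$.
\end{proof}

Let $\osc(\delta)$ be the maximum of $\|\ell(v)-\ell(u)\|$ over the pairs where $v$ descends from $u$ and $|v|-|u|\le\delta a_n$.

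\begin{pro}\label{tight}
Under $({\rm C}_1)$, $({\rm C}_2)$ and $({\rm C}_3)$,
\begin{equation}\label{osc}
\lim_{\delta\to0}\limsup_n\PP_n(\osc(\delta)>\eps)=0\quad\text{for every }\eps>0 .
\end{equation}
\end{pro}

\begin{proof}
The set $\A=\{\osc(\delta)>6\eps\}$ is hereditary. Take a pair $(u,v)$ that witnesses $\A$. Let $w$ be the last ancestor of $u$ whose depth is a multiple of $\lceil\delta a_n\rceil$. For $n$ large, $u$ and $v$ are within distance $3\delta a_n$ of $w$. One of their labels differs from $\ell(w)$ by more than $3\eps$. So by (F5) and Lemma~\ref{HJ}, for any $L>0$,
\[
B_n\PP(\A)\le B_n\PP(\hgt(T)>La_n)+\Big(1+\frac L\delta\Big)\Big(3\delta\, n\PP(M>\eps)+\PP(S^*_{3\delta a_n}>\eps)\,B_nq_n(\eps)\Big).
\]
By $({\rm C}_2)$, $({\rm C}_3)$ and (F4), the upper limit in $n$ of the last factor is $o(\delta)$. Let $\delta\to0$, and then $L\to\infty$ using (F3). We obtain $\lim_\delta\limsup_nB_n\PP(\A)=0$, and hence $\lim_\delta\limsup_nn\psi(\PP(\A))=0$. By Lemma~\ref{fringe}, \eqref{osc} holds for the pairs with $|T_u|\le n/2$.

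The nodes $w$ with $|T_w|>n/2$ form the ancestral line of some node $w^*$. Given the labelled tree, a uniform node descends from $w^*$ with probability greater than $1/2$. By Proposition~\ref{one}, \eqref{osc} holds for the pairs on the lineage of a uniform node. It therefore holds for the pairs on the lineage of $w^*$.

Every other ancestral path consists of a part of this lineage, one edge, and a path inside a subtree with at most $n/2$ nodes. The edge is controlled by Lemma~\ref{jumps}.
\end{proof}

\subsection{Proof of Proposition~\ref{crit}}

\emph{Sufficiency.} By Proposition~\ref{tight} and Lemma~\ref{hc} below, $\br_n$ is asymptotically equicontinuous in probability, and $\|\br_n-\wh\br_n\|_\infty\to0$ in probability. Let $\Pi_k\br_n$ be the piecewise linear function that agrees with $\br_n$ at $0,1,U_n^1,\dots,U_n^k$. Proposition~\ref{fdd} gives $(\bh_n,\Pi_k\br_n)\dd(\bh,\Pi_k\br^\gamma)$. As $n\to\infty$ and then $k\to\infty$, $\|\Pi_k\br_n-\br_n\|_\infty\to0$ in probability. Also $\Pi_k\br^\gamma\to\br^\gamma$. With (F1), this proves \eqref{conv}.

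\medskip
\emph{Necessity of $({\rm C}_2)$.} Suppose from now on that $\wh\br_n$ converges. Each displacement is an increment of $\wh\br_n$ over a time $1/(2n)$. So $({\rm C}_2)$ follows from Lemma~\ref{jumps}.

\medskip
\emph{Necessity of $({\rm C}_3)$.} Suppose that $B_nq_n(r)\to\infty$ along a subsequence. Choose integers $k_n=o(B_n)$ with $k_nq_n(r)\to\infty$, and fix $\delta<1/2$. Under $\PP$, with probability tending to $1$, the first $k_n$ trees use fewer than $\delta n$ letters, because $\min_{m\le\delta n}W_m/B_n$ has a negative limit in law. Also with probability tending to $1$, one of these trees carries a label of norm greater than $r$. By Lemma~\ref{bridge}, the same holds under $\QQ_n$.

So, with $\PP_n$-probability tending to $1$, some $T_u$ has at most $\delta n$ nodes and carries such a label. Then $\wh\br_n$ varies by more than $r$ on an interval of length $\delta$. As $\delta$ is arbitrary, this contradicts tightness.

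\medskip
\emph{Necessity of $({\rm C}_1)$.} We use the decomposition along a lineage from \cite{Mar}. Let $(\bar\xi_i,X_i)$ be i.i.d., with $\EE f(\bar\xi_1,X_1)=\EE\sum_{j\le\xi}f(\xi,Y_j)$. Put $S_m=\sum_{i\le m}X_i$ and $D_m=1+\sum_{i\le m}(\bar\xi_i-1)$. Deleting the strict ancestors of a node of depth $m$ leaves a forest of $D_m$ trees with $n-m$ nodes. So by (F2), for a uniform node $u$,
\[
\PP_n\big(|u|=m,\ \text{labels from $\varnothing$ to $u$}\in A\big)
=\EE\Big[\mathbf 1_A(S_0,\dots,S_m)\,\frac{D_m}{n-m}\,\frac{\PP(W_{n-m}=-x)|_{x=D_m}}{\PP(W_n=-1)}\Big].
\]
If $m\le2a_n$ and $B_n/K\le D_m\le KB_n$, the weight on the right is at least $c_K/a_n$ for large $n$, by (F2).

We have $\EE(1-s)^{\bar\xi_1-1}=1-\psi'(s)$, and $a_n\psi'(\lambda/B_n)\to\alpha\lambda^{\alpha-1}$ by the monotone density theorem. Hence, for $t>0$, $D_{\fl{ta_n}}/B_n$ converges to a law on $(0,\infty)$, with Laplace transform $\exp(-t\alpha\lambda^{\alpha-1})$. Sum the formula over $\fl{a_n}\le m\le2a_n$. For each $\eta>0$ we obtain $C_\eta$ such that, for $n$ large and every compact $\mathcal K\subset V$,
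\[
\PP(S_{\fl{a_n}}\notin\mathcal K)\le\eta+C_\eta\,\PP_n(\text{some label lies outside }\mathcal K).
\]
Since $\wh\br_n$ is tight, so is $S_{\fl{a_n}}$.

Let $\gamma$ be a subsequential limit. By Lemma~\ref{jumps} and the classical criterion for null arrays \cite[Chap.~5]{Kal}, its image under each $f\in V^*$ is Gaussian. So $\gamma$ is Gaussian. By sufficiency along that subsequence, the limit of $\wh\br_n$ has the law of $\br^\gamma$. This law determines $\gamma$, because $f(\br^\gamma(U))$ has mean $f(m_\gamma)\EE\bh(U)$ and second moment $f(m_\gamma)^2\EE\bh(U)^2+\Sigma_\gamma(f,f)\EE\bh(U)$. Hence $({\rm C}_1)$ holds along the whole sequence. \qed

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{usual}}\label{pfmain}

The laws $\nu_k$ are now fixed, and labels are not normalized. Put $q(r)=\PP(\max\|\ell\|>r)$. Clearly (iii) implies (i). By Proposition~\ref{crit}, applied to the labels $\ell/b_n$, (i) implies (ii). Assume (ii). To get (iii), it remains to show that $B_nq(\eps b_n)$ is bounded for each $\eps>0$.

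For an admissible size $m$, let $m'$ be the largest admissible size not exceeding $m/2$. Then $a_{m'}/a_m\to t:=2^{1/\alpha-1}<1$. So $S_{\fl{a_{m'}}}/b_m$ converges to the law of $\omega(t)$, while $S_{\fl{a_{m'}}}/b_{m'}$ converges to $\gamma$. Neither limit is $\delta_0$. Hence each limit point $\lambda$ of $b_{m'}/b_m$ lies in $(0,\infty)$ and satisfies
\[
\lambda m_\gamma=tm_\gamma,\qquad \lambda^2\Sigma_\gamma=t\,\Sigma_\gamma .
\]
It follows that exactly one of $m_\gamma$ and $\Sigma_\gamma$ vanishes, and that $\lambda\le\sqrt t$. Fix $\theta\in(\sqrt t,1)$. For $m$ large, $b_{m'}\le\theta b_m$ and $B_m\le2B_{m'}$.

By (F4), there is $K\ge1$ such that $\PP(S^*_{a_m}>Kb_m)\le1/4$ for $m$ large. Apply Lemma~\ref{HJ} up to depth $a_m$, with $s=Kb_m$. Using \eqref{potter} and $({\rm C}_2)$, we get for all $r\ge0$
\[
q(r+2Kb_m)\le\PP(\hgt(T)>a_m)+a_m\PP(M>b_m)+\tfrac14q(r)\le C/B_m+\tfrac14q(r).
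\]
Put $K'=2K/(1-\theta)$, so that $K'b_m\ge K'b_{m'}+2Kb_m$. Then $g(m)=B_mq(K'b_m)$ satisfies $g(m)\le C+g(m')/2$ for $m$ large. Hence $g$ is bounded.

Given $\eps$, choose $j$ with $K'\theta^j\le\eps$. Let $m$ be obtained from $n$ by applying the map $m\mapsto m'$ $j$ times. For $n$ large,
\[
B_nq(\eps b_n)\le2^jB_mq(K'b_m)\le2^j\sup g .
\]
This proves Theorem~\ref{main}.

For the corollary, note that $\fl{a_n}$ takes every large integer value, since $a_{n+d}-a_n\le d/B_n$. Classically, $S_m/\sqrt m$ has a limit in law other than $\delta_0$ if and only if $\EE X=0$ and $0<\EE X^2<\infty$. \qed

\subsection{Proof of Theorem~\ref{lineage}}\label{pflin}

Let $(e_i)_{i\in I}$ be the unit vectors, and let $\pi=(\mu_k)_{(k,j)\in I}$, a probability vector. In $V=\ell^p(I)$, give the $j$th of $k$ children the displacement $e_{k,j}-\pi$. With $b_n=\sqrt{a_n}$ we have $\br_n=\bG^{(n)}$. Condition $({\rm C}_2)$ holds because $M\le2$. The step $X$ equals $e_i-\pi$ with probability $\pi_i$. It is centered, with covariance $\pi_i\mathbf 1_{i=i'}-\pi_i\pi_{i'}$, which is not zero.

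Let $p\le2$. By Jensen's inequality, for every finite set $I_0\subset I$,
\[
\EE\sum_{i\notin I_0}|S_m(i)/\sqrt m|^p\le\sum_{i\notin I_0}\pi_i^{p/2}.
\]
Suppose that $\sum_i\pi_i^{p/2}=\sum_kk\mu_k^{p/2}$ is finite. Then this bound and the finite-dimensional central limit theorem give $({\rm C}_1)$, and Theorem~\ref{main} applies. The case $p>2$ follows from the case $p=2$ by inclusion.

Conversely, suppose that $\bG^{(n)}$ converges for some $p<2$. The limit is the same as in $\ell^2$, so $\bG(1/2)\in\ell^p$ a.s. Given $\bh$, this vector is Gaussian, so its norm has a finite $p$th moment by Fernique's theorem. That moment is a positive multiple of $\sum_i(\pi_i(1-\pi_i))^{p/2}$. \qed

\subsection{Proof of Theorem~\ref{array}}

By Proposition~\ref{crit}, we may assume $({\rm C}_1)$ and $({\rm C}_2)$, and we must show that $({\rm C}_3)$ is equivalent to $\Lambda_n\to0$. We drop $n$ from $J_n$, $\phi_n$ and $z_n$. Put $\bar q=B_nq_n$, so that $\bar q\le B_n\le x_J$ on all of $\RR$.

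Since $N(z)$ is an integer, $\phi(z,x)=\phi(z,x\wedge B_n)$; in particular $z(j,J+1)=z(j,J)$. By right-continuity, $\phi(z,x_j)\le x_i$ if and only if $z\ge z(i,j)$.

By $({\rm C}_1)$ and the criterion for null arrays, $X\mathbf 1_{|X|\le1}$ has mean and variance $O(1/a_n)$, and $\PP(|X|>1)=o(1/a_n)$. Kolmogorov's inequality then gives $\PP(S^*_{\delta a_n}>s)\le C\delta/s^2$ for $\delta,s\in(0,1]$. Set $\delta_j=x_j^{-1/(2\alpha')}$ and $s_j=\delta_j^{1/4}$. Then $\sum_js_j<\infty$. Using also \eqref{potter}, we have for $n$ large and all $j$
\begin{equation}\label{scales}
B_n\PP(\hgt(T)>\delta_ja_n)\le Cx_j^{1/2},\qquad \PP(S^*_{\delta_ja_n}>s_j)\le Cs_j^2 .
\end{equation}

\subsubsection{The condition $\Lambda_n\to0$ is sufficient}

Let $\rho_j=\inf\{r\ge0:\bar q(r)\le x_j\}$. Then $\bar q(\rho_j)\le x_j$ and $\rho_J=0$. Fix an integer $\kappa>8\alpha'$. For $j<J$, put
\[
t=\delta_ja_n,\qquad y=s_j\vee z(j,j+1),\qquad r=(2\kappa+1)y+\max_{j<i\le J}\big(\rho_i+2z(j,i+1)\big).
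\]
We show that $\bar q(r)\le x_j$ when $j$ exceeds a constant.

Suppose that $\hgt(T)\le t$ and that some label exceeds $r$ in modulus. On the lineage leading to that label, stop at the first node $w$ such that $|\ell(w)|>2\kappa y$, or such that the displacement of $w$ exceeds $y$ in modulus. There are three cases.

(a) The displacement of $w$ has modulus at most $y$. Then $|\ell(w)|\le(2\kappa+1)y$, so $T_w$ carries a label of modulus greater than $\rho_{j+1}$. A walk with steps bounded by $y$ must make $\kappa$ successive moves of size greater than $y$ to leave $[-2\kappa y,2\kappa y]$. By (F5), the strong Markov property and \eqref{scales}, this case has probability at most $(Cs_j^2)^\kappa x_j^2/B_n$. Here we used $x_{j+1}=x_j^2$.

(b) The displacement of $w$ has modulus greater than $1$. This has probability at most $t\,\PP(M>1)\le1/B_n$.

(c) Otherwise the modulus lies in $(z,2z]$ for some $z=2^ly<1$ with $l\ge0$. There are at most $1+\log_2(1/s_j)$ such values of $z$. The label of the parent of $w$ has modulus at most $2\kappa y$. So $T_w$ carries a label of modulus greater than $r'=r-2\kappa y-2z$. Summing over the possible parents, this has probability at most
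\[
t\,\EE\big[1\wedge (N(z)q_n(r'))\big]=\delta_j\,\phi(z,\bar q(r'))/B_n .
\]
Let $i\le J$ be the largest index greater than $j$ with $z\ge z(j,i)$; it exists because $z\ge y$. If $i<J$, then $z<z(j,i+1)$, so $r'\ge\rho_i$ and $\bar q(r')\le x_i$. This last bound is trivial if $i=J$. In both cases $\phi(z,\bar q(r'))\le\phi(z,x_i)\le x_j$.

Adding the three cases and the first bound in \eqref{scales}, we find
\[
\bar q(r)\le Cx_j^{1/2}+(Cs_j^2)^\kappa x_j^2+1+\delta_j\big(1+\log_2(1/s_j)\big)x_j\le x_j
\]
for $j$ larger than a constant. Thus $\rho_j\le r$. Since $z(j,j+1)\le z(j,i+1)$, this gives
\[
\rho_j\le(2\kappa+1)s_j+\max_{j<i\le J}\big(\rho_i+(2\kappa+3)z(j,i+1)\big).
\]
Iterating produces a chain $j=j_0<\dots<j_k=J$ and the sum $\sum_lz(j_{l-1},j_l+1)$. The intervals $(j_{l-1},j_l+1)$ with $l$ of a given parity are disjoint, so this sum is at most $2\Lambda_n$. Therefore
\[
\rho_j\le(2\kappa+1)\sum_{i\ge j}s_i+2(2\kappa+3)\Lambda_n .
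\]
Suppose that $\Lambda_n\to0$. For any $\eps>0$ there is then a fixed $j$ such that $\rho_j\le\eps$ for all large $n$. Hence $\bar q(\eps)\le x_j$, which is $({\rm C}_3)$.

\subsubsection{The condition $\Lambda_n\to0$ is necessary}

Define $N^\pm$ and $\phi^\pm$ by counting the children with $\pm Y_j>z$, so that $\phi\le\phi^++\phi^-$. Put $\bar q^+(r)=B_n\PP(\max\ell\ge r)$.

\begin{lem}\label{step}
There is $i_0$ such that, for $n$ large, $i_0\le i<j\le J$, $z\ge0$ and $r\in\RR$,
\[
\phi^+(z,x_j)\ge x_i/2\ \text{ and }\ \bar q^+(r)\ge x_j\wedge B_n\quad\Longrightarrow\quad\bar q^+(r+z-s_{i-2})\ge x_{i-2}.
\]
\end{lem}

\begin{proof}
Call a node \emph{good} if it has a child $w$, with displacement greater than $z$, such that $T_w$ carries a label at least $r$. Let $\A$ be the hereditary set of trees with a good node, and let $q=\PP(\A)$. We first show that $B_nq\ge2x_{i-2}$.

Put $x=x_j\wedge B_n$, so that $x\ge x_i=x_{i-2}^4$. We may assume that $B_nq<x/2$, since otherwise the claim is clear. Then $q<1/2$ and $\PP(\max\ell\ge r\mid\A^c)\ge x/(2B_n)$. Let $Z=1\wedge(xN^+(z)/B_n)$. The tree is minimal if the root is good and no subtree of a child lies in $\A$. So Lemma~\ref{fringe} gives
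\[
\psi(q)\ge\EE\Big[(1-q)^\xi\Big(1-\big(1-\tfrac x{2B_n}\big)^{N^+(z)}\Big)\Big]\ge\tfrac14\,\EE[(1-q)^\xi Z].
\]
Since $1-q\ge4^{-q}$, we have $(1-q)^\xi\ge1/4$ when $q\xi\le1$, and $(1-q)^\xi-1+q\xi\ge1/4$ when $q\xi>1$. Hence
\[
\EE Z\le4\,\EE[(1-q)^\xi Z]+4\psi(q)\le20\,\psi(q).
\]
The function $\psi'$ is concave and vanishes at $0$, so $\psi(\lambda s)\le\lambda^2\psi(s)$ for $\lambda\ge1$. Thus $x_i/2\le n\EE Z\le20\,(1\vee B_nq)^2$. For $i$ large, this yields $B_nq\ge2x_{i-2}$.

Now let $t=\delta_{i-2}a_n$ and $s=s_{i-2}$. On $\A$, one of three things happens. Either $\hgt(T)>t$; or the lineage of a good node first leaves $[-s,s]$ at a node $w$ with $|w|\le t$, and then $T_w\in\A$; or some good node has label at least $-s$. By (F5) and \eqref{scales},
\[
B_nq\le Cx_{i-2}^{1/2}+Cs_{i-2}^2\,B_nq+\bar q^+(r+z-s).
\]
For $i$ large, each of the first two terms is at most $B_nq/4$.
\end{proof}

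Fix $i_1\ge i_0$, and take a chain that attains $\Lambda_n$. Discard its intervals $(i,j)=(j_{l-1},j_l)$ with $i<i_1$ or $z(i,j)=0$. By $({\rm C}_2)$, $\max z(i,j)\to0$, so this costs $o(1)$. For each remaining interval, put $z=z(i,j)/2$. Then $\phi(z,x_j)>x_i$, so $\phi^\pm(z,x_j)\ge x_i/2$ for one choice of sign.

Sort the intervals into six classes, according to this sign and to $l$ modulo $3$. In one class, the values of $z$ add up to at least $\Lambda_n/12-o(1)$. By symmetry, we may take its sign to be $+$. If $(i',j')$ lies below $(i,j)$ in this class, then $j'\le i-2$. So, starting from $\bar q^+(0)=B_n$, we can apply Lemma~\ref{step} to the intervals of the class from the top down. Whenever the class is not empty, we obtain
\[
\bar q^+\Big(\Lambda_n/12-o(1)-\sum_{i\ge i_1-2}s_i\Big)\ge x_{i_1-2}.
\]
If $\limsup\Lambda_n>13\eps>0$, it follows that $\limsup_n\bar q(\eps)\ge x_{i_1-2}$ for every large $i_1$. So $({\rm C}_3)$ fails. \qed

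\subsection{Height processes and contour processes}\label{contour}

It remains to justify the passage between the two encodings. The argument is standard, see \cite{DLG,Mar}.

\begin{lem}\label{hc}
If \eqref{osc} holds, then $\|\br_n-\wh\br_n\|_\infty\to0$ in probability, and both sequences are asymptotically equicontinuous in probability.
\end{lem}

\begin{proof}
Two nodes at distance at most $\delta a_n$ have labels within $2\osc(\delta)$ of each other. For $s=i/(2n)$ and $t=j/(2n)$ with $i\le j$, the distance between $F_T(i)$ and $F_T(j)$ is
\[
a_n\Big(\wh\bh_n(s)+\wh\bh_n(t)-2\min_{[s,t]}\wh\bh_n\Big).
\]
As $\wh\bh_n$ is tight, $\wh\br_n$ is asymptotically equicontinuous. Next, $u(k)=F_T(2k-|u(k)|)$, and $\max_k|u(k)|=o(n)$ in probability. Hence $\br_n-\wh\br_n$ tends to $0$ uniformly.
\end{proof}

Finally, suppose that $(\bh_n,\br_n)\dd(\bh,\br^\gamma)$, and realize this convergence almost surely. We have $\br^\gamma(s)=\br^\gamma(t)$ whenever $\bh(s)=\bh(t)=\check\bh(s,t)$. By compactness of $[0,1]^2$, \eqref{osc} follows. Lemma~\ref{hc} then gives \eqref{conv}, which proves Comment 4.

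\end{document}
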